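\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The monotone Erd\H{o}s--Graham irrationality problem]{On the monotone case of an irrationality problem of Erd\H{o}s and Graham}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Graham expected that
\[ \sum_{n=1}^{\infty} \frac{1}{(n+1)(n+2)\cdots(n+f(n))} \]
is irrational for every nondecreasing unbounded sequence of positive integers $f(n)$. We prove this for all convex $f$ and, with no regularity assumption, whenever $f(n)\geq n^{3/2}$ infinitely often or $f(n)\leq\log_2\log n$ infinitely often. If the increments of $f$ are eventually periodic, then the sum is transcendental. The general case remains open, but we show that the statement becomes false once monotonicity is weakened to $f(n+2)\geq f(n)$.
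\end{abstract}

\maketitle


\section{Introduction}

The chapter on irrationality in the problem book of Paul Erd\H{o}s and Ronald Graham \cite{EG80} closes with a question about the series
\begin{equation}\label{eq:series}
S(f) := \sum_{n=1}^{\infty} \frac{1}{(n+1)(n+2)\cdots(n+f(n))},
\end{equation}
where $f$ maps the set $\N$ of positive integers to itself. They asked whether $f(n)\to\infty$ forces $S(f)$ to be irrational, and added:
\begin{quote}
\emph{The answer is almost surely in the affirmative if $f(n)$ is assumed to be nondecreasing but at present we lack methods to decide such questions.} \cite[p.~66]{EG80}
\end{quote}
This is Problem \#270 in Thomas Bloom's collection \cite{EP}.

Ton\'{c}i Crmari\'{c} and Vjekoslav Kova\v{c} \cite{CK25} answered the unrestricted question in the negative, by showing that every positive real number equals $S(f)$ for some $f$ tending to infinity. They also proved that the sums with nondecreasing $f$ form a null set, and left their irrationality open. Here we confirm the prediction of Erd\H{o}s and Graham for several large classes of functions.

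Call $f\colon\N\to\N$ \emph{admissible} if it is nondecreasing and unbounded. Our first result only asks that $f$ be large, or very small, along a subsequence.

\begin{theorem}\label{thm:growth}
Let $f$ be admissible. The number $S(f)$ is irrational if
\[ \limsup_{n\to\infty} \frac{f(n)\sqrt{\log n}}{n^{3/2}} > 1
\quad\text{or}\quad
\liminf_{n\to\infty} \big(f(n)-\log_2\log n\big) < \infty. \]
\end{theorem}

Fourier's proof of the irrationality of $e$ and its extensions to Cantor series \cite{ES74} do not apply to \eqref{eq:series}, because the denominators need not divide one another. Repairing this with the factor $\operatorname{lcm}(1,\ldots,n)$ only handles growth of order $n^2/\log n$. To reach the exponent $3/2$ we keep track of how long each prime power obstructs the divisibility. The second condition in Theorem \ref{thm:growth} is easier, and we treat it in the manner of Erd\H{o}s's work on doubly exponential series \cite{E75}.

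For convex functions we can remove the growth assumption altogether.

\begin{theorem}\label{thm:convex}
If $f$ is admissible and its increments $f(n+1)-f(n)$ are nondecreasing, then $S(f)$ is irrational.
\end{theorem}

For instance, this applies to $f(n)=\sum_{j\leq n}\lfloor j^{\theta}\rfloor$, which has order $n^{1+\theta}$, for every $\theta\geq0$. Below the threshold of Theorem \ref{thm:growth} we replace single tails of the series with weighted differences of the tails, of order about $n^2/f(n)$. The outcome is a local criterion, Proposition \ref{prop:local}, which requires $f$ to be affine only on an arbitrarily sparse sequence of intervals. Differences of normalized tails were applied to factorial series by Han\v{c}l and Tijdeman \cite{HT05}, and related combinations were used by Schlage-Puchta \cite{SP07}. The gain of a factorial in such a construction goes back to Hermite.

The proof of Theorem \ref{thm:convex} uses no transcendence theory. It covers the series $\sum_n n!/(2n)!$, which is singled out in both \cite{EG80} and \cite{CK25}. That particular number is even transcendental, by the classical Siegel--Shidlovskii theorem \cite{Shi89}, and we claim no novelty for it or for other affine $f$. However, one of our lemmas, combined with a theorem of Beukers \cite{Beu06}, gives transcendence for every periodic pattern of increments.

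\begin{theorem}\label{thm:periodic}
If $f$ is admissible and there are $p,q\in\N$ such that $f(n+q)=f(n)+p$ for all large $n$, then $S(f)$ is transcendental.
\end{theorem}

Finally, we show that there is very little room to relax monotonicity in the general problem. The question has a negative answer already for functions that are nondecreasing on the even and on the odd integers separately.

\begin{theorem}\label{thm:sharp}
The set
\[ \Big\{ S(f) \,:\, f\in\N^{\N},\ f(n+2)\geq f(n) \text{ for all } n,\ \lim_{n\to\infty} \frac{f(n)}{n^{1/4}}=1 \Big\} \]
contains a nondegenerate interval, and hence also rational numbers.
\end{theorem}

We do not settle the monotone problem in full. Our results show that a counterexample would have to satisfy $\log_2\log n<f(n)<n^{3/2}$ for all large $n$, and that its increments could be neither nondecreasing nor eventually periodic. They say nothing about $f(n)=\lfloor\sqrt{n}\rfloor$ or $f(n)=\lfloor n\sqrt{2}\rfloor$, for example.


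\section{Preliminary observations}

For an admissible $f$ we write
\[ a_n := n+f(n), \quad d_n := a_{n+1}-a_n\geq1, \quad u_n := \frac{n!}{a_n!}, \quad y_n := \frac{1}{u_n}\sum_{j=n}^{\infty}u_j. \]
Thus $S(f)=\sum_n u_n$, and the normalized tails $y_n$ satisfy
\begin{equation}\label{eq:recurrence}
y_n = 1 + \frac{n+1}{(a_n+1)(a_n+2)\cdots a_{n+1}}\,y_{n+1}.
\end{equation}
For $k\geq2$ and $m\geq1$ telescoping gives
\begin{equation}\label{eq:telescope}
T_k(m) := \sum_{n=m}^{\infty}\frac{n!}{(n+k)!} = \frac{1}{(k-1)(m+1)\cdots(m+k-1)}.
\end{equation}
By monotonicity $u_ny_n\leq T_{f(n)}(n)$ when $f(n)\geq2$, so
\begin{equation}\label{eq:ybound}
1 < y_n \leq \frac{n+f(n)}{f(n)-1} \leq n+2 \quad\text{whenever } f(n)\geq2.
\end{equation}

Let $\Lambda$ be the von Mangoldt function and let $\psi(x)=\sum_{m\leq x}\Lambda(m)$, so that $\psi(x)\sim x$ by the prime number theorem. Define
\[ \mathcal{B}_n := \big\{ m\leq n \,:\, m\geq2 \text{ is a prime power},\ a_n-a_{m\lfloor n/m\rfloor-1}<m \big\} \]
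and
\[ D_n := \prod_{m\in\mathcal{B}_n} e^{\Lambda(m)} \in\N. \]
Informally, $m$ can enter $\mathcal{B}_n$ only when $n$ reaches a multiple of $m$, and it leaves as soon as $a_n$ has advanced by $m$.

\begin{lemma}\label{lm:denominators}
Let $f$ be admissible.
\begin{itemize}
\item[(a)] If $Q\in\N$ and $QS(f)\in\Z$, then $QD_ny_n\in\Z$ for every $n\in\N$.
\item[(b)] Every element of $\mathcal{B}_{n+1}\setminus\mathcal{B}_n$ divides $n+1$. In particular, $D_{n+1}\leq(n+1)D_n$.
\item[(c)] For every $N\in\N$ we have $\sum_{n=1}^{N-1} d_n\log D_{n+1}\leq N\psi(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $y_n=S(f)/u_n-\sum_{j<n}u_j/u_n$ and $1/u_n\in\Z$, it suffices to show that $D_nu_j/u_n\in\Z$ for $j<n$. Put $\kappa_m(n):=\lfloor a_n/m\rfloor-\lfloor n/m\rfloor$. By Legendre's formula, the exponent of a prime in $u_j/u_n$ is the sum of $\kappa_m(n)-\kappa_m(j)$ over the powers $m$ of that prime. From
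\[ \kappa_m(j)\leq\Big\lceil\frac{f(j)}{m}\Big\rceil \quad\text{and}\quad \kappa_m(n)\geq\Big\lfloor\frac{f(n)}{m}\Big\rfloor \]
we see that each of these differences is at least $-1$.

It remains to check that $\kappa_m(n)\geq\kappa_m(j)$ for prime powers $m\notin\mathcal{B}_n$. Let $\ell:=m\lfloor n/m\rfloor$. If $j\geq\ell$, then $\lfloor j/m\rfloor=\lfloor n/m\rfloor$ and the claim follows from $a_n>a_j$. If $j<\ell$, then $m\leq n$, so $m\notin\mathcal{B}_n$ gives $a_n\geq a_{\ell-1}+m\geq \ell-1+f(j)+m$. Hence
\[ \kappa_m(n)\geq\Big\lfloor\frac{f(j)+m-1}{m}\Big\rfloor=\Big\lceil\frac{f(j)}{m}\Big\rceil\geq\kappa_m(j). \]

(b) If $m\in\mathcal{B}_{n+1}$ does not divide $n+1$, then $m\leq n$ and $\lfloor n/m\rfloor=\lfloor(n+1)/m\rfloor$. As $a_n<a_{n+1}$, we get $m\in\mathcal{B}_n$.

(c) Fix a prime power $m\leq N$ and a positive multiple $\ell\leq N$ of $m$. The indices $n<N$ with $\ell\leq n+1<\ell+m$ and $m\in\mathcal{B}_{n+1}$, if there are any, form an interval $\ell-1\leq n\leq n'$. The sum of $d_n$ over this interval is $a_{n'+1}-a_{\ell-1}<m$. There are at most $N/m$ choices of $\ell$, so
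\[ \sum_{n=1}^{N-1} d_n\log D_{n+1}\leq\sum_{m\leq N}\Lambda(m)\cdot\frac{N}{m}\cdot m=N\psi(N). \qedhere \]
\end{proof}

The next lemma says that, unlike in \eqref{eq:telescope}, the series never telescopes when $f$ increases with periodic increments. It will provide the nonvanishing in the proofs of Theorems \ref{thm:convex} and \ref{thm:periodic}. Locating the extreme poles of a rational solution is a standard device in symbolic summation \cite{Abr89,Gos78}. We combine it with a sign argument at a suitable fractional point.

\begin{lemma}\label{lm:notelescope}
Let $r>q\geq1$ be integers and let $(A_n)_{n\in\Z}$ be a strictly increasing sequence of integers with $A_{n+q}=A_n+r$. There are no rational functions $Y_n\in\C(s)$, $n\in\Z$, that satisfy $Y_{n+q}(s)=Y_n(s+1)$ and
\begin{equation}\label{eq:functional}
(n+1+qs)\,Y_{n+1}(s) = \big(Y_n(s)-1\big)\prod_{A_n<j\leq A_{n+1}}(j+rs)
\end{equation}
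for all $n\in\Z$.
\end{lemma}

\begin{proof}
Suppose that such functions exist and write \eqref{eq:functional} as $Y_n=1+\rho_nY_{n+1}$. As $s\to\infty$, the nonzero rational function $\rho_n(s)$ tends to $q/r$ if $A_{n+1}=A_n+1$, and to $0$ otherwise. Since $r>q$, the second case occurs among any $q$ consecutive indices. Iterating $q$ times we obtain
\[ Y_n(s)=U_n(s)+V_n(s)Y_n(s+1), \]
where $V_n(s)\to0$ and $U_n(s)$ tends to a real number $\lambda_n\geq1$. In particular $Y_n\not\equiv0$, so $Y_n(s+1)/Y_n(s)\to1$, and therefore
\begin{equation}\label{eq:limit}
\lim_{s\to\infty}Y_n(s)=\lambda_n\geq1.
\end{equation}
If no $Y_n$ had a pole, then all of them would be nonzero constants. Every $\rho_n$ would then be constant too, which is not the case.

So let $s_0\in\C$ be a pole of some $Y_n$. Because $Y_{n+qt}(s)=Y_n(s+t)$ for $t\in\Z$, only finitely many of our functions have a pole at $s_0$. Let $n_1$ be the smallest and $n_2$ the largest of their indices. The right hand side of \eqref{eq:functional} with $n=n_1-1$ is regular at $s_0$, which forces
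\[ n_1+qs_0=0. \]
The left hand side of \eqref{eq:functional} with $n=n_2$ is regular at $s_0$, which forces $j+rs_0=0$ for some integer $j>A_{n_2}\geq A_{n_1}$. Thus
\[ rs_0\in\Z \quad\text{and}\quad A_{n_1}+rs_0\leq-1. \]

We have shown, in particular, that every pole of every $Y_n$ lies in $q^{-1}\Z$. The point $s_1:=s_0+1/r$ satisfies $qs_1=-n_1+q/r\notin\Z$, so all $Y_n$ are regular at $s_1$. Let $n_3$ be the smallest index with $A_{n_3}+rs_1\geq0$. Since $A_{n_1-1}+rs_1<0$, we have $n_3\geq n_1$. For $n=n_3-1$ and $s=s_1$ the product in \eqref{eq:functional} contains a zero factor, while $n_3+qs_1\neq0$. Hence $Y_{n_3}(s_1)=0$.

For $n\geq n_3$ and $s=s_1$ all factors $n+1+qs$ and $j+rs$ in \eqref{eq:functional} are positive. By induction, $Y_n(s_1)$ is real and nonpositive for all $n\geq n_3$. This gives $Y_{n_3}(s_1+t)=Y_{n_3+qt}(s_1)\leq0$ for all $t\in\N$, which contradicts \eqref{eq:limit}.
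\end{proof}


\section{Proof of Theorem \ref{thm:growth}}

Suppose that $QS(f)\in\Z$ for some $Q\in\N$. We show that both conditions in the theorem fail. Implied constants may depend on $f$ and $Q$.

By Lemma \ref{lm:denominators}(a), the number $QD_n(y_n-1)$ is a positive integer. The denominator in \eqref{eq:recurrence} consists of $d_n$ factors, each at least $n+1$. Together with \eqref{eq:ybound} this gives
\[ 1\leq QD_n(y_n-1)\leq QD_n(n+3)(n+1)^{1-d_n} \]
for all large $n$. Consequently, for all $n\in\N$,
\begin{equation}\label{eq:increment}
d_n\leq\frac{\log D_n}{\log(n+1)}+O(1).
\end{equation}
Put
\[ \delta_n:=\log\frac{(n+1)D_n}{D_{n+1}}, \qquad \gamma_n:=\min\Big\{d_n,\frac{\log D_{n+1}}{\log(n+1)}\Big\}. \]
Lemma \ref{lm:denominators}(b) shows that $\delta_n\geq0$, and $\sum_{n<N}\delta_n\leq\log N!$ because $D_1=1$. Since $\log D_n\leq\log D_{n+1}+\delta_n$, estimate \eqref{eq:increment} implies $d_n\leq\gamma_n+2\delta_n+O(1)$. Summing over $n<N$ we get
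\[ a_N\leq\sum_{n<N}\gamma_n+O(N\log N). \]
Next, $\gamma_n^2\log(n+1)\leq d_n\log D_{n+1}$, so the Cauchy--Schwarz inequality and Lemma \ref{lm:denominators}(c) yield
\[ \sum_{n<N}\gamma_n\leq\big(N\psi(N)\big)^{1/2}\Big(\sum_{n<N}\frac{1}{\log(n+1)}\Big)^{1/2}=\big(1+o(1)\big)\frac{N^{3/2}}{\sqrt{\log N}}. \]
We conclude that
\begin{equation}\label{eq:upper}
f(N)<a_N\leq\big(1+o(1)\big)\frac{N^{3/2}}{\sqrt{\log N}},
\end{equation}
so the first condition fails.

For the second condition let $m_k:=\min\{n:f(n)\geq k\}$, and let $h_k:=T_{k-1}-T_k$ for $k\geq3$. The series in \eqref{eq:telescope} shows that $h_k(m)$ is positive and decreasing in $m$. Summing the identity
\[ u_n=\frac{n!}{(n+2)!}-\sum_{k=3}^{f(n)}\Big(\frac{n!}{(n+k-1)!}-\frac{n!}{(n+k)!}\Big) \]
over $n\geq m_2$, we obtain
\[ S(f)=\sum_{n<m_2}\frac{1}{n+1}+T_2(m_2)-\sum_{k=3}^{\infty}h_k(m_k). \]
The last series therefore has a rational sum, say with denominator $Q'$. For $k\geq3$ its tail satisfies
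\[ 0<\sum_{j>k}h_j(m_j)\leq\sum_{j>k}h_j(m_{k+1})=T_k(m_{k+1})\leq m_{k+1}^{-(k-1)}, \]
and it becomes an integer after multiplication by
\[ Q'\,(k-1)!\prod_{j=3}^{k}(m_j+1)\cdots(m_j+j-1). \]
With $\sigma_k:=\sum_{j=3}^{k}(j-1)\log(m_j+j)$ it follows that
\begin{equation}\label{eq:sigma}
(k-1)\log m_{k+1}\leq\sigma_k+O(k\log k),
\end{equation}
and hence
\[ \sigma_{k+1}\leq\Big(2+\frac{1}{k-1}\Big)\sigma_k+O(k\log k). \]
Since $\prod_{j=3}^{k}(2+1/(j-1))\asymp2^k\sqrt{k}$, iteration gives $\sigma_k=O(2^k\sqrt{k})$. Now \eqref{eq:sigma} shows that $\log m_{k+1}=O(2^k/\sqrt{k})$. Taking $k=f(n)$, so that $n<m_{k+1}$, we get $\log n=o(2^{f(n)})$. In other words, $f(n)-\log_2\log n\to\infty$, and the second condition fails as well.


\section{Proof of Theorem \ref{thm:convex}}

We first establish the local criterion mentioned in the introduction.

\begin{proposition}\label{prop:local}
Let $f$ be admissible and let $0<c\leq1$. Suppose that for infinitely many $N\in\N$ there is an integer $d=d(N)\geq2$ such that
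\begin{equation}\label{eq:hypothesis}
a_N\geq cdN \quad\text{and}\quad d_n=d \ \text{ for all } n \text{ with } N-\frac{4N}{3d}\leq n<N.
\end{equation}
Then $S(f)$ is irrational.
\end{proposition}

\begin{proof}
Suppose that $QS(f)\in\Z$ for some $Q\in\N$. We let $N\to\infty$ through the values satisfying \eqref{eq:hypothesis}. Implied constants may depend on $f$, $c$, and $Q$, but not on $N$ or $d$. Set
\[ k:=\Big\lfloor\frac{cN}{20d}\Big\rfloor, \qquad K:=\Big\lceil\frac{k}{d}\Big\rceil, \qquad M:=N-4k. \]
From \eqref{eq:upper} and $a_N\geq cdN$ we know that $d=o(\sqrt{N})$. Consequently, for large $N$,
\[ k\asymp\frac{N}{d}, \quad \sqrt{N}=o(k), \quad d=o(k), \quad K<k, \quad 4k\leq\frac{cN}{10}. \]
Also $M-\lceil N/d\rceil\geq N-4N/(3d)$, so there is an integer $b$ such that
\begin{equation}\label{eq:affine}
a_n=dn+b \quad\text{for } M-\lceil N/d\rceil\leq n\leq N.
\end{equation}

Define
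\[ w(x):=x(x-1)\cdots(x-K+1), \qquad z_\nu:=w(\nu)y_\nu, \]
where $\nu$ ranges over $W:=\{M+K,M+K+1,\ldots,M+K+d+k\}$. Note that $M\leq\nu-K$ and $\nu+k\leq N$ for $\nu\in W$. We are going to study the $d+1$ normalized differences
\[ L_n:=\frac{1}{k!}\sum_{j=0}^{k}(-1)^{k-j}\binom{k}{j}z_{n+j}, \qquad M+K\leq n\leq M+K+d. \]

\emph{Step 1: a common denominator.}
Let $h:=k+d$ and let $D$ be the product of $e^{\Lambda(m)}$ over $m\in\mathcal{B}_M\cup\cdots\cup\mathcal{B}_{M+h}$. By Lemma \ref{lm:denominators}(a),
\begin{equation}\label{eq:integral}
QDy_{\nu-K}\in\Z \quad\text{for all } \nu\in W.
\end{equation}
We claim that
\begin{equation}\label{eq:Dbound}
\log D\leq k\log d+o(k\log N).
\end{equation}

By Lemma \ref{lm:denominators}(b), every $m$ in the above union either lies in $\mathcal{B}_M$ or has a multiple in $(M,M+h]$. Let $\mu(m)$ be the number of multiples of $m$ in that interval. Then
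\[ \sum_m\Lambda(m)\mu(m)\leq h\log N \quad\text{and}\quad \sum_{m\leq h}\Lambda(m)\mu(m)\geq\sum_{m\leq h}\Lambda(m)\Big\lfloor\frac{h}{m}\Big\rfloor=\log h!. \]
Therefore the prime powers with $\mu(m)\geq1$ contribute to $\log D$ at most
\[ \psi(h)+h\log N-\log h!=h\log\frac{N}{h}+O(h)\leq k\log d+o(k\log N). \]

It remains to show that $\log D_M=o(k\log N)$. For $m\in\mathcal{B}_M$ put $t:=M-m\lfloor M/m\rfloor$, so that $a_M-a_{M-t-1}<m\leq N$. Since $a_M-a_{M-\lceil N/d\rceil}\geq N$ by \eqref{eq:affine}, we must have $t+1<\lceil N/d\rceil$, and then $a_M-a_{M-t-1}=d(t+1)$. Thus
\[ 0\leq t<\frac{N}{d}, \qquad m\mid M-t, \qquad m>dt. \]
Each value of $t$ contributes at most $\log N$ to $\log D_M$, so it suffices to show that only $o(N/d)$ values occur. Fix $\varepsilon>0$. If $t>\varepsilon N/d$ occurs, then $M-t=jm$ for a prime power $m$ and a positive integer $j<1/\varepsilon$. For each $j$ this confines $m$ to an interval of length $N/d$. Such an interval contains $O\big((N/d)/\log(N/d)\big)$ primes by the Brun--Titchmarsh inequality \cite{MV73}, and there are only $O(\sqrt{N})=o(N/d)$ higher prime powers up to $N$. Hence at most $(\varepsilon+o(1))N/d$ values of $t$ occur. As $\varepsilon$ was arbitrary, \eqref{eq:Dbound} follows.

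\emph{Step 2: $QDL_n$ is an integer.}
For $\nu\in W$ the definition of the tails gives
\[ z_\nu=-\sum_{s=1}^{K}w(\nu)\frac{u_{\nu-s}}{u_\nu}+w(\nu)\frac{u_{\nu-K}}{u_\nu}\,y_{\nu-K}. \]
By \eqref{eq:affine}, for $1\leq s\leq K$ we have
\[ w(\nu)\frac{u_{\nu-s}}{u_\nu}=\prod_{i=s}^{K-1}(\nu-i)\prod_{i=0}^{ds-1}(d\nu+b-i). \]
This is a polynomial in $\nu$ with integer coefficients, and the $k$-th differences of such a polynomial are divisible by $k!$. So the sum over $s$ contributes an integer to $L_n$. The coefficient of $y_{\nu-K}$ is a product of $dK\geq k$ consecutive integers, so it is itself divisible by $k!$. In view of \eqref{eq:integral}, we obtain $QDL_n\in\Z$.

\emph{Step 3: $L_n$ vanishes.}
Put
\[ B(x):=\prod_{j=1}^{d}(dx+b+j), \quad \rho(x):=\frac{x+1}{B(x)}, \quad g(x):=w(x)\sum_{s=0}^{k-1}\prod_{i=0}^{s-1}\rho(x+i). \]
For integers $M\leq\nu<N$ relation \eqref{eq:recurrence} reads $y_\nu=1+\rho(\nu)y_{\nu+1}$, and $0<\rho(\nu)\leq1/M$ because $d\geq2$. Iterating this $k$ times and using \eqref{eq:ybound}, we get
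\begin{equation}\label{eq:error}
|z_\nu-g(\nu)|\leq N^K(N+2)M^{-k} \quad\text{for } \nu\in W.
\end{equation}
Now let $x$ lie in the complex disc $|x-N|\leq cN/2$ and let $0\leq i<k$. Every factor of $B(x+i)$ has real part at least $a_N-cdN/2\geq cN$, so $|\rho(x+i)|\leq 2N/(cN)^2\leq1/2$ for large $N$. Hence $g$ has no poles in the disc and satisfies $|g(x)|\leq2(2N)^K$ there. By the residue theorem,
\[ \frac{1}{k!}\sum_{j=0}^{k}(-1)^{k-j}\binom{k}{j}g(n+j)=\frac{1}{2\pi\mathrm{i}}\oint_{|x-N|=cN/2}\frac{g(x)\,\textup{d}x}{\prod_{j=0}^{k}(x-n-j)}. \]
The points $n+j$ lie within $cN/10$ of $N$, so every factor in the last denominator has absolute value at least $2cN/5$. Combining this with \eqref{eq:error}, and recalling that $K\leq k/d+1$ and $\log N=O(k)$, we obtain
\[ |L_n|\leq N^{k/d-k}e^{O(k)}. \]
Together with \eqref{eq:Dbound} this yields
\[ QD|L_n|\leq\big(d\,N^{1/d-1+o(1)}\big)^k. \]
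We have $dN^{1/d}\leq N^{5/6}$ for large $N$: this is clear for $d=2$, and for $d\geq3$ it follows from $d\leq\sqrt{N}$. Thus $QD|L_n|<1$, and Step 2 forces $L_n=0$ for all $M+K\leq n\leq M+K+d$.

\emph{Step 4: a contradiction.}
Fix one such large $N$. All $k$-th differences of the sequence $(z_\nu)_{\nu\in W}$ vanish, so $z_\nu=Z(\nu)$ on $W$ for a polynomial $Z$ of degree less than $k$. Multiplying $(\nu+1)y_{\nu+1}=(y_\nu-1)B(\nu)$ by $w(\nu)$ and using $(x+1)w(x)=(x-K+1)w(x+1)$, we see that
\[ (x-K+1)Z(x+1)=\big(Z(x)-w(x)\big)B(x) \]
holds at the $k+d$ integers $x$ with $x,x+1\in W$. Both sides have degree at most $k+d-1$, so this is an identity of polynomials. Therefore the rational function $Y:=Z/w$ satisfies
\[ (x+1)Y(x+1)=\big(Y(x)-1\big)B(x). \]
This contradicts Lemma \ref{lm:notelescope} with $q=1$, $r=d$, $A_n=dn+b$, and $Y_n(s)=Y(n+s)$.
\end{proof}

Now let $f$ be as in Theorem \ref{thm:convex}, so that $(d_n)$ is nondecreasing. If $(d_n)$ is bounded, then it is eventually equal to a constant $d$, and $d\geq2$ because $f$ is unbounded. In that case \eqref{eq:hypothesis} holds with $c=1/2$ for all large $N$, and we are done.

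Otherwise $d_n\to\infty$. Suppose that $S(f)$ is rational and put $N_j:=\min\{n:d_n>j\}$ for $j\in\N$. Then $a_{2N_j}\geq jN_j$, so \eqref{eq:upper} gives $j^2=O(N_j)$. In particular $N_j/j^{3/2}\to\infty$, so there are infinitely many $d$ such that
\[ N_j\leq\Big(\frac{j}{d}\Big)^{3/2}N_d \quad\text{for all } j\leq d. \]
Take a large $d$ of this kind and let $N:=N_d$. The choice $j=d-1$ gives
\[ N_{d-1}\leq\Big(1-\frac1d\Big)^{3/2}N\leq N-\frac{4N}{3d}, \]
and $d_n=d$ for $N_{d-1}\leq n<N$. The choice $j=\lfloor d/2\rfloor$ gives $N_j\leq N/2$. Since $d_n\geq d/2$ for $n\geq N_j$, we get $a_N\geq dN/4$. Thus \eqref{eq:hypothesis} holds with $c=1/4$ for infinitely many $N$, and Proposition \ref{prop:local} contradicts the rationality of $S(f)$.


\section{Proof of Theorem \ref{thm:periodic}}

Recall that a power series $\sum_j c_jz^j/j!$ with rational $c_j$ is an \emph{$E$-function} if it satisfies a nontrivial linear differential equation with polynomial coefficients, and if both $|c_j|$ and the least common denominator of $c_0,\ldots,c_j$ grow at most exponentially in $j$. We need the following special case of \cite[Theorem~1.3]{Beu06}. Its use for detecting algebraic values of $E$-functions was developed systematically by Adamczewski and Rivoal \cite{AR18}.

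\begin{theorem}[Beukers]\label{thm:Beukers}
Let $F=(F_1,\ldots,F_m)^{\mathsf{T}}$ be a vector of $E$-functions satisfying $zF'(z)=\mathcal{A}(z)F(z)$, where the matrix $\mathcal{A}$ has entries in $\Q[z]$. If $\sum_j\lambda_jF_j(1)=0$ with algebraic numbers $\lambda_j$, then there are polynomials $C_j\in\overline{\Q}[z]$ such that $C_j(1)=\lambda_j$ and $\sum_jC_j(z)F_j(z)\equiv0$.
\end{theorem}

Let $r:=p+q$ and choose $n_0$ so that $a_{n+q}=a_n+r$ for $n\geq n_0$. Extend $(a_n)_{n\geq n_0}$ to a strictly increasing sequence $(A_n)_{n\in\Z}$ with $A_{n+q}=A_n+r$. For $n_0\leq n<n_0+q$ define
\[ \Phi_n(z):=\sum_{t=0}^{\infty}u_{n+qt}z^{pt}=\sum_{t=0}^{\infty}\frac{(n+qt)!}{(a_n+rt)!}z^{pt}. \]
The operator $\vartheta:=(z/p)\,\textup{d}/\textup{d}z$ multiplies $z^{pt}$ by $t$. Comparing coefficients shows that
\begin{equation}\label{eq:ode}
\prod_{i=0}^{r-1}(a_n+r\vartheta-i)\,\Phi_n-z^p\prod_{i=1}^{q}(n+q\vartheta+i)\,\Phi_n
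\end{equation}
is a rational constant. Moreover, the numbers
\[ (pt)!\,u_{n+qt}=\frac{1}{(pt+1)\cdots(pt+f(n))}\binom{a_n+rt}{n+qt}^{-1} \]
lie in $(0,1]$. For $t\leq T$ their denominators divide $\operatorname{lcm}(1,\ldots,a_n+rT)^{f(n)+1}$, because a binomial coefficient $\binom{m}{j}$ divides $\operatorname{lcm}(1,\ldots,m)$. So each $\Phi_n$ is an $E$-function, and so is each $\vartheta^i\Phi_n$. Since $r>q$, we can use \eqref{eq:ode} to express $\vartheta^r\Phi_n$ as a $\Q[z]$-linear combination of $1,\Phi_n,\ldots,\vartheta^{r-1}\Phi_n$. Hence Theorem \ref{thm:Beukers} applies to the vector with entries
\begin{equation}\label{eq:vector}
1 \quad\text{and}\quad \vartheta^i\Phi_n, \qquad 0\leq i<r,\quad n_0\leq n<n_0+q.
\end{equation}

Suppose that $S(f)$ is algebraic. Then so is $\xi:=\sum_{n\geq n_0}u_n=\sum_n\Phi_n(1)$. Apply Theorem \ref{thm:Beukers} to the relation $\xi\cdot1-\sum_n\Phi_n(1)=0$. As each $\lambda_j-C_j(z)$ is divisible by $1-z$, the function
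\[ G(z):=\frac{1}{1-z}\Big(\xi-\sum_{n=n_0}^{n_0+q-1}\Phi_n(z)\Big) \]
is a $\overline{\Q}[z]$-linear combination of the functions \eqref{eq:vector}.

For $t\geq1$ the coefficient of $z^{p(t-1)}$ in $G$ is
\[ \xi-\sum_{n=n_0}^{n_0+qt-1}u_n=u_{n_0+qt}\,y_{n_0+qt}. \]
For fixed $i,j,n$ and large $t$, the coefficient of $z^{p(t-1)}$ in $z^j\vartheta^i\Phi_n$ is $0$ if $p\nmid j$, and is $(t-1-j/p)^iu_{n+q(t-1-j/p)}$ otherwise. In both cases it equals $u_{n_0+qt}$ times a rational function of $t$. Thus $y_{n_0+qt}$ agrees with a rational function of $t$ for all large $t$. By \eqref{eq:recurrence}, for every $n\in\Z$ there is then a rational function $Y_n$ such that $y_{n+qt}=Y_n(t)$ for all large $t$. The relations $Y_{n+q}(s)=Y_n(s+1)$ and \eqref{eq:functional} hold at all large integers $s$, and hence identically. This contradicts Lemma \ref{lm:notelescope}.


\section{Proof of Theorem \ref{thm:sharp}}

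We use the following form of the generalized Kakeya lemma of Crmari\'{c} and Kova\v{c} \cite[Lemma~4 and Remark~5]{CK25}.

\begin{lemma}[Crmari\'{c} and Kova\v{c}]\label{lm:CK}
Let $X_1,X_2,\ldots\subset[0,\infty)$ be finite sets with $|X_j|\geq2$ and $\sum_j\max X_j<\infty$. Suppose that, for every $j$, the diameter of $X_{j+1}$ is at least the largest gap between consecutive elements of $X_j$. Then the sums $\sum_jx_j$ with $x_j\in X_j$ fill the interval $[\sum_j\min X_j,\sum_j\max X_j]$.
\end{lemma}

Let $k_0$ be a large integer. For $k\geq k_0$ and $i\in\{0,1\}$ define
\[ M_{k,i}:=k^{4+2i/k}, \qquad I_{k,i}:=\big\{m\in 2\Z+i \,:\, M_{k,i}\leq m\leq(1+1/k)M_{k,i}\big\}. \]
We have $M_{k,i}\sim k^4$, $|I_{k,i}|\asymp k^3$, and $M_{k+1,i}/M_{k,i}=1+(4+o(1))/k$. In particular, $I_{k,i}$ lies entirely to the left of $I_{k+1,i}$. Choose arbitrary numbers $m_{k,i}\in I_{k,i}$ and set
\[ f(n):=k_0+\big|\{k\geq k_0 : m_{k,i}\leq n\}\big| \quad\text{for } n\equiv i \pmod 2. \]
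Every such function satisfies $f(n+2)\geq f(n)$ and $f(n)\sim n^{1/4}$.

Write
\[ v_k(n):=\frac{n!}{(n+k)!}-\frac{n!}{(n+k+1)!}=\frac{n+k}{(n+1)\cdots(n+k+1)} \]
and $H_k(m):=\sum_{t=0}^{\infty}v_k(m+2t)$. For $n\equiv i\pmod 2$ and $k\geq k_0$ we have $f(n)>k$ if and only if $n\geq m_{k,i}$. Therefore
\begin{equation}\label{eq:twoclasses}
S(f)=T_{k_0}(1)-\sum_{k=k_0}^{\infty}\big(H_k(m_{k,0})+H_k(m_{k,1})\big).
\end{equation}
Consider the sets $X_{k,i}:=\{H_k(m):m\in I_{k,i}\}$. The sum of their maxima is at most $T_{k_0}(1)$, by \eqref{eq:twoclasses}. The gaps between consecutive elements of $X_{k,i}$ are of the form $v_k(m)$ with $m\in I_{k,i}$. Since $m\geq k^4$ and $(1+1/k)^k<e$, these gaps satisfy
\[ v_k(m)\asymp m^{-k}\asymp M_{k,i}^{-k}=k^{-4k-2i}, \]
with absolute implied constants. It follows that $X_{k,i}$ has diameter $\asymp k^{3-4k-2i}$.

Arrange the sets in the order $X_{k_0,0},X_{k_0,1},X_{k_0+1,0},X_{k_0+1,1},\ldots$. The gaps of $X_{k,0}$ are $\asymp k^{-4k}$, while the diameter of $X_{k,1}$ is $\asymp k^{-4k+1}$. The gaps of $X_{k,1}$ are $\asymp k^{-4k-2}$, while the diameter of $X_{k+1,0}$ is $\asymp k^{-4k-1}$. Hence Lemma \ref{lm:CK} applies once $k_0$ is large enough, and the numbers \eqref{eq:twoclasses} fill a nondegenerate interval.


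\end{document}
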